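\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\re}{{\mathbb R}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bal}{{\boldsymbol \alpha}}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\eop}{\hfill $\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{Surface dimension of anisotropic attractors\\ and attractors of the highest regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every self-affine attractor $G\subset\re^n$ with an integer dilation matrix, the measure of $G_\ve\setminus G$ is equivalent to the $L_1$-modulus of continuity of the indicator of~$G$. Hence the surface regularity equals the H\"older regularity. Protasov proved this equality for isotropic matrices and conjectured it in general. It follows that the boundary of every attractor has a box dimension, which is expressed by Perron eigenvalues of a finite automaton. We then find all attractors of surface regularity one, and all those of finite surface area. They are iterated skew products of segments. The conjecture that they are parallelepipeds turns out to be false already in the plane, but true whenever the characteristic polynomial of the dilation matrix is irreducible.

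\bigskip
\noindent\textbf{Keywords:} {\em surface regularity, box dimension, self-affine attractors, tiles, anisotropic dilation, H\"older exponent, finite perimeter}

\smallskip
\begin{flushright}
\textbf{AMS 2020} {\em subject classification: 28A75, 28A80, 52C22, 42C40}
\end{flushright}
\end{abstract}

\head{1. Introduction}

A compact set $G\subset\re^n$ of positive measure can be tested for regularity by thickening it or by shifting it. Let $G_\ve$ be the $\ve$-neighbourhood of $G$, let $\chi=\chi_G$ be its indicator function, and put
$$
\Delta_h\chi=\chi(\cdot+h)-\chi,\qquad \omega(\ve)=\sup_{\|h\|\le\ve}\|\Delta_h\chi\|_1 .
$$

\begin{defi}
The {\em surface regularity} $\bs$ of $G$ is the supremum of $s\ge0$ such that $|G_\ve\setminus G|=O(\ve^s)$ as $\ve\to0$. The number $n-\bs$ is the {\em surface dimension}. The {\em H\"older regularity} $\bal$ is the supremum of $\alpha\ge0$ such that $\omega(\ve)=O(\ve^\alpha)$.
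\end{defi}

The surface regularity was introduced by Protasov~\cite{P}. One always has $\bs\le\bal\le1$, and $\bs<\bal$ is possible. We study these numbers for attractors. Let $M$ be an integer $n\times n$ matrix with all eigenvalues bigger than one in modulus, and let $m=|\det M|$. Let $D\subset\z^n$ be a {\em digit set}, i.e., a complete system of representatives of $\z^n/M\z^n$. The {\em attractor} is the set
$$
G=G(M,D)=\Bigl\{\sum_{k=1}^\infty M^{-k}d_k\ :\ d_k\in D\Bigr\}.
$$
It is a {\em tile} if $|G|=1$. The exponent $\bal$ of an attractor is computable~\cite{CP}. By \cite[Theorem 3]{P}, we have $\bs=\bal$ if $M$ is {\em isotropic}, i.e., similar to a multiple of an orthogonal matrix. That proof uses a piece of $G$ of diameter about $\ve$ and volume about $\ve^n$, and for other matrices the pieces are too thin. Two conjectures were left in~\cite{P}:

\smallskip
{\em Conjecture 1.} The equality $\bs=\bal$ holds for every attractor.

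{\em Conjecture 2.} An attractor with $\bs=1$ is a parallelepiped.
\smallskip

\noindent The second one is known for $n=1$ (\cite[Theorem 7]{P}; see also \cite{FM}) and for polyhedral attractors (\cite{PZ1}, based on \cite{YZ}). A related problem is to find the dimension of the boundary $\partial G$. It is solved when the eigenvalues of $M$ have equal moduli \cite{DKV,SW,V} and for some special classes of tiles, see for instance~\cite{ST}. For general $M$ there are two-sided estimates~\cite{V}.

In this paper we settle both conjectures. In Section~2 we prove Conjecture~1 in a stronger form: $|G_\ve\setminus G|$ and $\omega(\ve)$ agree up to a constant factor (Theorem~\ref{t1}). In Section~3 we deduce that the box dimension of $\partial G$ exists for every attractor, and give a formula for it (Theorem~\ref{t2}). In Section~4 we classify the attractors with $\bs=1$ in all dimensions (Theorem~\ref{t3}). Conjecture~2 fails in general, but holds for irreducible characteristic polynomials, in particular, for a prime number of digits. Section~5 classifies the attractors of finite surface area (Theorem~\ref{t4}). Counterexamples to Conjecture~2 are given in Section~6.

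We write $|X|$ for the Lebesgue measure and $\rho(A)$ for the spectral radius. The letters $c,C$ denote positive constants. A subspace is {\em rational} if it is spanned by integer vectors. Let $D_k=D+MD+\dots+M^{k-1}D$. This is a digit set for $M^k$, and $G(M^k,D_k)=G$. We use the following standard facts \cite{GH,LW}. The set $G$ is the closure of its interior, and $G+\z^n=\re^n$. The pieces of $M^kG=G+D_k$ overlap in null sets. Almost every point of $G$ has a unique expansion, and with respect to the normalised Lebesgue measure its digits are independent and uniformly distributed.

\head{2. The surface regularity and the H\"older regularity}

\begin{theorem}\label{t1}
For every attractor $G$, there is a constant $C$ such that
$$
\tfrac12\,\omega(\ve)\ \le\ |G_\ve\setminus G|\ \le\ |(\partial G)_\ve|\ \le\ C\,\omega(\ve),\qquad 0<\ve\le1 .
$$
In particular, $\bs=\bal$.
\end{theorem}

Since $\omega(N\ve)\le N\omega(\ve)$ for $N\in\n$, the choice of a Euclidean norm is immaterial. We fix one with $\|M^{-1}\|<1$. Let $B$ and $B^-$ be the open balls of radii $R$ and $R-1$ centered at the origin, with $R$ so large that
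\begin{equation}\label{nest}
G\subset B^-,\qquad M^{-1}(B+d)\subset B^-,\quad d\in D .
\end{equation}
For $k\ge0$ and $b\in\z^n$, we call $W(k,b)=M^{-k}(b+B)$ a {\em window} of level $k$, and
$$
P(k,b)=(M^kG-b)\cap B
$$
its {\em pattern}. For a pattern $P$, let $E(P)$ be the subspace of all $h\in\re^n$ such that the distributional derivative $\partial_h\chi_P$ vanishes in $B$. Put
$$
\Phi_P(w)=\int_0^1\int_{B\cap(B-tw)}|\Delta_{tw}\chi_P(y)|\,dy\,dt,\qquad w\in\re^n .
$$

\begin{lemma}\label{l1}
{\bf a)} There are finitely many patterns, and any two of them differ by a set of positive measure.

{\bf b)} If $x,y\in B$ and $x-y\in E(P)$, then $\chi_P(x)=\chi_P(y)$.

{\bf c)} If $P=P(k,b)$ and $d\in D$, then $P'=P(k+1,Mb+d)$ is equal to $(MP-d)\cap B$, and $ME(P)\subset E(P')$.

{\bf d)} The function $\Phi_P$ is continuous, and it is positive outside $E(P)$.
\end{lemma}
{\tt Proof.} A pattern is the trace on $B$ of a union of integer shifts of $G$, and only finitely many shifts meet $B$. Moreover, a point of $B$ belongs to $P$ precisely when all its neighbourhoods meet $P$ in positive measure. This gives a). It also gives b), because $B$ is convex and so small equal balls centered at $x$ and $y$ meet $P$ in equal measures. Part c) follows from~(\ref{nest}). Finally, $\Phi_P$ is continuous since translations are continuous in $L_1$. If $\Phi_P(w)=0$, then the difference quotients of $\chi_P$ along $w$ vanish, and so $w\in E(P)$. \eop

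The idea of the proof of Theorem~\ref{t1} is to magnify $G$ near a point until a shift of length $\ve$ becomes large {\em modulo the directions in which the pattern is constant}. The level at which this happens depends on the point.

\medskip
\noindent{\tt Proof of Theorem~\ref{t1}.} The first inequality is \cite[Proposition 1]{P}: for $\|h\|\le\ve$, both sets $(G\pm h)\setminus G$ lie in $G_\ve\setminus G$. The second one is obvious. To prove the third, we may assume that $\ve<\delta$, where $\delta=\|M\|^{-1}<1$. Let $X$ be the set of points $x$ such that $\chi$ is not constant on the closed $\ve$-ball centered at $x$. Since $(\partial G)_{\ve/2}\subset X$, it suffices to show that $|X|\le C\omega(\ve)$.

Take $x\in X$, write $x=b_0+\sum_{k\ge1}M^{-k}d_k$ with $b_0\in\z^n$, $d_k\in D$, and put $b_k=Mb_{k-1}+d_k$. Denote $W_k=W(k,b_k)$ and $P_k=P(k,b_k)$. By~(\ref{nest}),
\begin{equation}\label{nest2}
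x\in W_{k+1}\subset M^{-k}(b_k+B^-)\subset W_k .
\end{equation}
Let $\pi_k$ be the orthogonal projector with kernel $E(P_k)$. By Lemma~\ref{l1}c, we have $\pi_{k+1}M\pi_k=\pi_{k+1}M$. Put $g_k=\ve\|\pi_kM^k\|$, so that $g_0<\delta$.

Suppose $g_0,\dots,g_{l-1}<\delta$. For $\|h\|\le\ve$, set $h_{-1}=h$ and $h_k=M^{-k}\pi_kM^kh$. We claim that
\begin{equation}\label{reduce}
\chi(z+h)=\chi(z+h_{l-1})\qquad\mbox{for all } z\in W_l .
\end{equation}
Indeed, let $0\le k<l$. The vectors $M^kh_{k-1}$ and $M^kh_k$ have norms less than one, so by~(\ref{nest2}) the points $z+h_{k-1}$ and $z+h_k$ lie in $W_k$. Both vectors have the same image $\pi_kM^kh$ under $\pi_k$. Lemma~\ref{l1}b now gives $\chi(z+h_{k-1})=\chi(z+h_k)$, and~(\ref{reduce}) follows.

If $\pi_k\ne0$, then $g_k\ge\ve\|M^{-1}\|^{-k}$. So, if $g_k<\delta$ for all $k$, then $\pi_{l-1}=0$ for some $l$. In this case~(\ref{reduce}) with $z=x$ contradicts $x\in X$. Hence there is a smallest $l\ge1$ with $g_l\ge\delta$.

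Let $e_1,\dots,e_n$ be an orthonormal basis and
$$
F(z)=\sum_{j=1}^n\int_0^1|\Delta_{t\ve e_j}\chi(z)|\,dt,\qquad\mbox{so that}\quad \int_{\re^n}F\le n\,\omega(\ve).
$$
For one of the vectors $h=\ve e_j$, we have $\|\pi_lM^lh\|\ge\delta/n$. Then $w=M^lh_{l-1}$ satisfies $\|w\|\le1$ and $\|\pi_lw\|\ge\delta/n$. On the compact set of such $w$ the function $\Phi_{P_l}$ has a positive minimum, and there are finitely many patterns. Applying~(\ref{reduce}) to the vectors $th$, $t\in[0,1]$, we get
\begin{equation}\label{dense}
\int_{W_l}F\ \ge\ m^{-l}\Phi_{P_l}(w)\ \ge\ c\,|W_l|,
\end{equation}
where $c$ does not depend on $x$ and $\ve$.

Thus $X$ is covered by windows satisfying~(\ref{dense}), finitely many at each level. We finish by Vitali's argument for dilated ellipsoids (cf.~\cite{Bo}). Go through these windows in the order of increasing level, and keep a window if it is disjoint from those kept before. Then each window $W$ meets a kept window $W(k,b)$ whose level is not bigger. The diameter of $M^kW$ is at most $2R$, so $W\subset M^{-k}(b+3B)$. Summing~(\ref{dense}) over the kept windows, we obtain $|X|\le3^nc^{-1}n\,\omega(\ve)$. \eop

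\begin{remark}{\em
The integrality of $M$ and $D$ enters through the finiteness of the set of patterns. This property can fail for self-affine tiles with real digits, and we do not claim the theorem for them.}
\end{remark}

\head{3. Computing the surface dimension}

By Theorem~\ref{t1}, the formula for $\bal$ from \cite{CP} and \cite[Theorem 5]{P} gives $\bs$ for anisotropic matrices as well. We now derive a formula in terms of patterns, which also yields the existence of the box dimension. As in~\cite{CP}, the spectral subspaces are treated one by one.

Let $r_1<\dots<r_q$ be the moduli of the eigenvalues of $M$, and let $\re^n=J_1\oplus\dots\oplus J_q$ be the corresponding decomposition into invariant subspaces. By Lemma~\ref{l1}c, the patterns are the states of a finite automaton, in which the letter $d\in D$ takes $P$ to $(MP-d)\cap B$. For an $M$-invariant subspace $J\ne\{0\}$, call a pattern (and every window carrying it) {\em $J$-active} if $J\not\subset E(P)$. Let $A_J$ be the adjacency matrix of the automaton restricted to the $J$-active states, and let $\lambda_J=\rho(A_J)$. We write $\lambda$ for $\lambda_{\re^n}$. A window is $\re^n$-active precisely when it meets $\partial G$.

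\begin{theorem}\label{t2}
For every attractor, the box dimension of $\partial G$ exists, and
\begin{equation}\label{formula}
\bs\ =\ \bal\ =\ n-\dim_B\partial G\ =\ \min_{i=1,\dots,q}\ \frac{\log(m/\lambda_{J_i})}{\log r_i}\,.
\end{equation}
If the characteristic polynomial of $M$ is irreducible over $\mathbb Q$, then this number is equal to $\log(m/\lambda)/\log\rho(M)$.
\end{theorem}

For the H\"older exponent, a simplification like the last one was found in~\cite{PZ2}, also by means of cylinders and rational subspaces. Without irreducibility it fails: the unit square with $M={\rm diag}(2,3)$ has $\lambda=3$ and $\bs=1$.

\begin{lemma}\label{l2}
Let $N_J(k)$ be the number of $J$-active windows of level $k$. Then $N_J(k)^{1/k}\to\lambda_J$ and
$$
c\,m^{-k}N_J(k)\ \le\ \sup\bigl\{\|\Delta_h\chi\|_1\ :\ h\in J,\ \|M^kh\|\le1\bigr\}\ \le\ |G|\,m^{-k}N_J(k).
$$
\end{lemma}
{\tt Proof.} Every integer point has a unique representation $Mb+d$ with $b\in\z^n$, $d\in D$. By Lemma~\ref{l1}c, inactive states lead only to inactive ones. Hence $N_J(k)$ counts the paths of length $k$ in the graph of $A_J$ that start from the finitely many active windows of level zero. Every vertex is reachable by such a path, so $N_J(k)^{1/k}\to\rho(A_J)$.

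The cells $M^{-k}(b+G)$, $b\in\z^n$, cover $\re^n$. If $W(k,b)$ is inactive, then $\Delta_h\chi=0$ on the corresponding cell, by~(\ref{nest}) and Lemma~\ref{l1}b. This proves the upper bound. Let $\{u_j\}$ be an orthonormal basis of $J$. Then $\sum_j\Phi_P(u_j)\ge c$ for all $J$-active patterns. The windows of one level overlap with bounded multiplicity, and therefore
$$
c\,m^{-k}N_J(k)\le C\sum_j\int_0^1\|\Delta_{tM^{-k}u_j}\chi\|_1\,dt .
$$
This proves the lower bound. \eop

\noindent{\tt Proof of Theorem~\ref{t2}.} Define $\omega_i(\ve)$ as $\omega(\ve)$, but with $h\in J_i$. We have $\|M^kh\|=r_i^{k+o(k)}\|h\|$ uniformly in $h\in J_i$. So Lemma~\ref{l2} shows that $\log\omega_i(\ve)/\log\ve$ tends to $\log(m/\lambda_{J_i})/\log r_i$ as $\ve\to0$. By the triangle inequality, $\omega\asymp\sum_i\omega_i$. Now~(\ref{formula}) follows from Theorem~\ref{t1}.

Let the characteristic polynomial be irreducible and $J=J_i$. It suffices to show that $\lambda_J=\lambda$. For this we prove that there is $L$ with the following property: if $W(k,b)$ meets $\partial G$, then some window $W(k,b')$ with $\|b'-b\|\le L$ is $J$-active. Then $N_J(k)\le N_{\re^n}(k)\le CN_J(k)$, as required.

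Suppose there is no such $L$. Passing to a limit of the corresponding sets $D_k-b$, we obtain a closed set $Y=G+S$, $S\subset\z^n$, which is invariant under translations along $J$ and is neither empty nor the whole space. All the sets $(Y-b)\cap B$, $b\in\z^n$, are patterns. If $v\in\z^n$ and ${\rm dist}(v,J)=\tau$, then the patterns at $b$ and at $b+v$ differ in measure by at most $C\omega(\tau)$. For small $\tau$ they coincide by Lemma~\ref{l1}a, and so $Y-v=Y$. The smallest rational subspace containing $J$ is $M$-invariant, hence it is $\re^n$. By Kronecker's theorem, $J+\z^n$ is dense. Consequently, $J$ and the above vectors $v$ generate a dense subgroup of $\re^n$. It preserves $Y$, which is a contradiction. \eop

\head{4. Attractors of the highest regularity}

\begin{defi}
Let $M$ be a real matrix and $D\subset\re^n$. The pair $(M,D)$ is {\em twisted} if $M$ is lower triangular with integer diagonal entries $2\le a_1\le\dots\le a_n$, and
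$$
D=\bigl\{\bigl(i_1+c_1,\ i_2+c_2(i_1),\ \dots,\ i_n+c_n(i_1,\dots,i_{n-1})\bigr)\ :\ i_j=0,\dots,a_j-1\bigr\}
$$
for some real-valued functions $c_j$. An attractor $G(M,D)$ is a {\em twisted box} if, for some $p\in\n$, the pair $(M^p,D_p)$ is twisted in some basis of $\re^n$.
\end{defi}

Every twisted pair with integer entries generates an attractor. Tiles with such shifted columns of digits are well known \cite{K,DL,DLN}. We show that they account for all attractors of the highest regularity.

\begin{theorem}\label{t3}
An attractor has $\bs=1$ if and only if it is a twisted box. In this case, in suitable coordinates and up to a null set, it is given by inequalities
$$
f_j(x_1,\dots,x_{j-1})\ \le\ x_j\ \le\ f_j(x_1,\dots,x_{j-1})+1,\qquad j=1,\dots,n .
$$
\end{theorem}

\begin{cor}\label{c1}
{\bf a)} If no power of $M$ has all its eigenvalues integer, then $\bs<1$ for every digit set.

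{\bf b)} If the characteristic polynomial of $M$ is irreducible, in particular if $m$ is prime, then $\bs=1$ only for a parallelepiped.
\end{cor}

The sufficiency is proved in Section~4.1. For the necessity, we find a place where $G$ has finite perimeter and blow it up to a half-space. This splits off one coordinate, and the argument is then repeated in the fibres. We use three facts on functions of bounded variation (BV) from \cite[Chapter 3]{AFP}.

\smallskip
(F1) The derivative $\partial_hu$ is a locally finite measure if and only if $\int_K|\Delta_{th}u|=O(t)$ for all compact sets $K$. If this holds for all $h$ from a subspace $H$, then $u$ is locally BV on almost every affine plane parallel to $H$.

(F2) (De Giorgi) If a set $Y$ has locally finite nonzero perimeter in an open set $U$, then there is $y\in U$ such that $t(Y-y)$ converges in $L_{1,\rm loc}$ to a half-space as $t\to\infty$.

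(F3) A BV function is approximately differentiable almost everywhere, and its approximate gradient is summable.

\head{4.1 Regularity of twisted boxes}

\begin{prop}\label{p1}
If $(M,D)$ is twisted, then so is $(M^p,D_p)$ for every $p$. The set $G=G(M,D)$ has measure one and has the form described in Theorem~\ref{t3}. Moreover, $\omega(\ve)=O(\ve^\beta)$ for every $\beta<1$.
\end{prop}
{\tt Proof.} We use induction in $n$. For $n=1$, the set $G$ is a unit segment. Let $n>1$, write $x=(x',x_n)$, and let $(M',D')$ and $G'$ be the projections to the first $n-1$ coordinates. We regard $c_n$ as a function on $D'$. Since $|G'|=1$ and $D'$ has $\det M'$ elements, the pieces of $G'$ of every level overlap in null sets. Hence different words over $D'$ give different points of $D'_p$, and almost every $x'\in G'$ has a unique expansion $\sum (M')^{-k}\xi_k$.

The last basis vector is an eigenvector of $M$ with eigenvalue $a_n$. So the fibres of $D_p$ over $D'_p$ are translates of $\{0,\dots,a_n^p-1\}$, and $(M^p,D_p)$ is twisted. For the same reason, the section of $G$ over almost every $x'\in G'$ is a segment $[f(x'),f(x')+1]$. The function $f$ is bounded and satisfies
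\begin{equation}\label{feq}
M\bigl(x',f(x')\bigr)=\bigl(y',f(y')\bigr)+\bigl(\xi_1,c_n(\xi_1)\bigr),\qquad y'=M'x'-\xi_1 .
\end{equation}
Thus $|G|=1$ and $\|\Delta_h\chi\|_1\le\|\Delta_{h'}\chi_{G'}\|_1+2\psi(h)$, where
$$
\psi(h)=\int_{G'\cap(G'-h')}|f(x'+h')-f(x')-h_n|\,dx' .
$$
Let $\|h\|\le1$. If $x'$ and $x'+h'$ have the same first digit, then by~(\ref{feq}) the integrand equals $a_n^{-1}|f(y'+M'h')-f(y')-(Mh)_n|$. Such points contribute $a_n^{-1}\psi(Mh)$. The remaining points have measure at most $\|\Delta_{M'h'}\chi_{G'}\|_1\le C\|h\|^\beta$. Therefore,
\begin{equation}\label{rec}
\psi(h)\le a_n^{-1}\psi(Mh)+C\|h\|^\beta,\qquad \|h\|\le1 .
\end{equation}
Since $\rho(M)=a_n$, we may use here a norm with $\|M\|^\beta<a_n$. Iterate~(\ref{rec}) up to the first $k$ with $\|M^kh\|>1$. As $\psi(M^kh)\le C$, we get $\psi(h)\le C\sum_{l\le k}a_n^{-l}\|M^lh\|^\beta\le C\|h\|^\beta$. \eop

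\head{4.2 Flat functionals}

\begin{defi}
A nonzero linear functional $\nu$ is {\em flat} for an attractor $G$ if there are $S\subset\z^n$, $\kappa>0$, and $t_0\in\re$ such that
\begin{equation}\label{flat}
\kappa\sum_{b\in S}\chi(x-b)=\chi_{\{\nu\ge t_0\}}(x)\qquad\mbox{a.e.}
\end{equation}
\end{defi}

This is a half-space analogue of the tilings of cones in~\cite{YZ}. The polynomial equation in the next proof is that of refinable splines~\cite{LLS}.

\begin{lemma}\label{l3}
Let $\nu$ be flat.

{\bf a)} The functional $\nu\circ M^{-1}$ is flat, and $\nu\circ M^p=a\nu$ for some $p\in\n$, $a>0$.

{\bf b)} If $\nu\circ M=a\nu$ with $a>0$, then $a$ is an integer, $\ker\nu$ is rational, and $\nu(D)$ is an arithmetic progression with exactly $a$ terms.

{\bf c)} If $G$ has $n$ linearly independent flat functionals, then it is a parallelepiped.
\end{lemma}
{\tt Proof.} a) Applying $M$ to~(\ref{flat}) gives the same identity for $\nu\circ M^{-1}$, with $MS+D$ in place of $S$. Let $\|\nu\|=1$. All the sets $G+b$, $b\in S$, lie in the half-space $\{\nu\ge t_0\}$ and cover it. Take a unit ball centered on its boundary. For small $t$, the part of this ball where $t_0\le\nu\le t_0+t$ has volume at least $ct$, and it meets a bounded number of those sets. Hence
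$$
\bigl|G\cap\{\nu\le\min\nolimits_G\nu+t\}\bigr|\ge ct
$$
with $c$ independent of $\nu$. Letting $t\to0$, we see that the face $G\cap\{\nu=\min_G\nu\}$ has $(n-1)$-dimensional measure at least $c$. The convex hull of $G$ has finite surface area, so there are only finitely many flat functionals of norm one. Thus two of the functionals $\nu\circ M^{-k}$ are positively proportional.

b) After a translation we have $0\in D$ and $\min_D\nu=\min_G\nu=0$. The face $G\cap\ker\nu$ consists of the points all of whose digits lie in $\ker\nu$. So it lies in a rational subspace of $\ker\nu$. Since the face has positive $(n-1)$-dimensional measure, $\ker\nu$ is rational. Normalise $\nu$ so that $\nu(\z^n)=\z$. Then $a$ is an integer, and $a\ge2$.

Let $f$ be the density of the image of the measure $\chi\,dx$ under $\nu$. It is bounded and compactly supported, and $0$ is the left end of its support. Average~(\ref{flat}) over growing balls in $\ker\nu$, along a subsequence for which all the layers $S\cap\{\nu=l\}$ have densities. We get $\sum_{l\in\z}\varrho_lf(t-l)=\chi_{[t_0,\infty)}(t)$ a.e., with some $\varrho_l\ge0$. The smallest $l$ with $\varrho_l>0$ is $t_0$. Solving successively for $f$ on $(0,1),(1,2),\dots$, we see that $f$ is equal to a constant $f_j$ on each interval $(j,j+1)$, and $f_0>0$.

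On the other hand, $f(t)=\sum_l\gamma_lf(at-l)$, where $\gamma_l=\frac am\,\#\{d\in D:\nu(d)=l\}$. The functional $\nu$ induces a surjective homomorphism $\z^n/M\z^n\to\z/a\z$, so the numbers $\gamma_l$ sum to one on each residue class modulo $a$. Therefore the polynomial $\gamma(z)=\sum\gamma_lz^l$ satisfies $\gamma(1)=a$ and vanishes at the other $a$th roots of unity. For $Q(z)=(1-z)\sum f_jz^j$, the equation for $f$ reads
$$
Q(z^a)=\gamma(z)\,Q(z),\qquad Q(0)\ne0 .
$$
So the map $\zeta\mapsto\zeta^a$ takes the roots of $Q$ to roots of $Q$, and they are all roots of unity. Let a root $\zeta$ of multiplicity $\mu$ be periodic, $\zeta^{a^k}=\zeta$. Letting $z\to\zeta$ in $Q(z^{a^k})/Q(z)$, we obtain $\prod_{i<k}|\gamma(\zeta^{a^i})|=a^{k\mu}$. Since $|\gamma|\le a$ on the unit circle, $\mu=1$ and $|\gamma(\zeta)|=a$. As $\gamma_0>0$, this means that $\zeta^N=1$, where $N$ is the greatest common divisor of the set $\nu(D)$.

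If $\eta^a=1$ and $\eta\ne1$, then $\gamma(\zeta\eta)=\gamma(\eta)=0$, while $Q(z^a)$ has a simple zero at $\zeta\eta$. Hence $Q(\zeta\eta)\ne0$. Thus no non-periodic root is mapped to a periodic one, and so all roots are periodic. Consequently, $Q$ divides $z^N-1$, and $\deg\gamma=(a-1)\deg Q\le(a-1)N$. We see that $\nu(D)\subset\{0,N,\dots,(a-1)N\}$. Since $\nu(D)$ meets every class modulo $a$, these sets are equal.

c) Take the $n$ functionals as coordinates. By a), some power $M^p$ is diagonal with positive entries $a_1,\dots,a_n$. By b), the set $D_p$ lies in a product of progressions, which has $a_1\cdots a_n=m^p$ points. So $D_p$ is this product, and $G$ is a product of segments. \eop

\head{4.3 A window of finite perimeter}

The equality $\bs=1$ does not imply that $G$ has finite perimeter. It does imply this in a well-chosen window.

\begin{lemma}\label{l4}
Let $\bs=1$, let $H\ne\{0\}$ be an $M$-invariant subspace, and let $r$ be the smallest modulus of an eigenvalue of $M|_H$. Then there are a window $U$, a subspace $E\subset H$, and $p\in\n$ such that:

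{\bf a)} $\chi(x)=\chi(y)$ whenever $x,y\in U$ and $x-y\in E$;

{\bf b)} $M^pE=E$, and the operator induced by $r^{-p}M^p$ on $H/E$ has uniformly bounded positive and negative powers;

{\bf c)} the derivatives $\partial_h\chi$, $h\in H$, are locally finite measures in $U$, and not all of them vanish there.
\end{lemma}
{\tt Proof.} Put $J=H\cap J_i$, where $r_i=r$. If $P$ is a pattern and $W(k,b)\subset B$, then $(M^kP-b)\cap B$ is a pattern, which we call a {\em subpattern} of $P$ of depth $k$. This relation is reflexive and transitive. Choose a $J$-active pattern $P$ with the smallest number of distinct $J$-active subpatterns. Then each of them has $P$ as a subpattern, of depth at most some $L$.

For large $k$, the windows of level $k$ contained in $B$ cover any given compact subset of $B$. So $P$ has $J$-active subpatterns of positive depth. Hence it is its own subpattern of some depth $p\ge1$, and $M^pE(P)=E(P)$. It suffices to prove a)--c) for $\chi_P$ in $B$, with $E=E(P)\cap H$, and then to pass to a window $U$ carrying $P$. Part a) and the equality $M^pE=E$ are already clear.

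Let $T(k)$ be the number of windows $W(k,b)\subset B$ that give $J$-active subpatterns of $P$. A fixed proportion of them are pairwise disjoint, and each contains a copy of $P$ at most $L$ levels deeper. So, for some $l\le L$, the pattern $P$ contains at least $T(k)/C$ disjoint copies of itself of depth $k+l$. By iteration, it contains at least $(T(k)/C)^t$ copies of depth $t(k+l)$ for every $t\in\n$.

Let $r_j$ be the largest modulus for which $P$ is $J_j$-active; then $r_j\ge r$. All the copies are $J_j$-active, so Lemma~\ref{l2} gives $T(k)/C\le\lambda_{J_j}^{k+l}$. Since $\bs=1$, formula~(\ref{formula}) gives $\lambda_{J_j}\le m/r_j$. Thus $T(k)\le C(m/r_j)^k$. Arguing as in Lemma~\ref{l2}, for every compact $K\subset B$ and all large $k$ we obtain
\begin{equation}\label{up}
\int_K|\Delta_{M^{-k}u}\chi_P|\ \le\ |G|\,m^{-k}T(k)\ \le\ Cr_j^{-k},\qquad u\in J,\ \|u\|\le1 .
\end{equation}

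Let $\pi$ be the orthogonal projector with kernel $E(P)$. There is a compact $K\subset B$ such that
\begin{equation}\label{low}
\int_K|\Delta_h\chi_P|\ \ge\ c\,\|\pi h\|\qquad\mbox{for all small }h .
\end{equation}
Indeed, choose finitely many test functions $\phi$ in $B$ such that the functionals $h\mapsto\int\chi_P\,\partial_h\phi$ have common kernel $E(P)$, and let $K$ be the union of their supports. By Lemma~\ref{l1}b, we may assume that $h=\pi h$. It remains to note that $\int\phi\,\Delta_h\chi_P=-\int\chi_P\,\partial_h\phi+O(\|h\|^2)$.

By~(\ref{up}) and~(\ref{low}), we have $\|\pi M^{-k}u\|\le Cr_j^{-k}\|u\|$ for $u\in J$. The operator induced by $M^p$ on the nonzero space $J/(J\cap E)$ has all its eigenvalues of modulus $r^p$. Hence $r_j=r$, and the operator induced by $r^{-p}M^p$ has bounded negative powers. Its determinant is $\pm1$, so the positive powers are bounded too. Since $r_j=r$, all the spectral subspaces with bigger moduli lie in $E(P)$. Therefore $H=J+E$ and $H/E\cong J/(J\cap E)$. This proves b).

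By b), a small vector $h\in H$ is congruent modulo $E$ to a vector $M^{-k}u$, where $u\in J$, $\|u\|\le1$, $k\in p\n$, and $r^{-k}\asymp\|h\|$. Then a) and~(\ref{up}) give $\int_K|\Delta_h\chi_P|\le C\|h\|$ for every compact $K\subset B$. Now c) follows from (F1) and from the fact that $P$ is $J$-active. \eop

\head{4.4 The induction over fibres}

\noindent{\tt Proof of Theorem~\ref{t3}.} A twisted box has $\bal=1$ and has the stated form by Proposition~\ref{p1}. So it has $\bs=1$ by Theorem~\ref{t1}. Conversely, let $\bs=1$. We prove the following by induction in $j=0,\dots,n$.

\smallskip
{\em After replacing $(M,D)$ by some $(M^p,D_p)$, there are independent functionals $x_1,\dots,x_j$ whose common kernel $H$ is rational and $M$-invariant, and such that the projection $(M',D')$ of $(M,D)$ to $\re^j=\re^n/H$ is twisted. Moreover, $a_j$ does not exceed the moduli of the eigenvalues of $M|_H$.}
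\smallskip

For $j=0$ this is trivial, and for $j=n$ it is the theorem. By Proposition~\ref{p1}, the statement survives further passages to powers. Assume it for some $j<n$. Apply Lemma~\ref{l4} to $H$ and pass to a power so that $ME=E$. Let $\bar M$ be the operator induced by $M$ on $H/E$, and let $\Lambda=H\cap\z^n$.

\smallskip
{\em The fibres.} The set $D'$ has $\det M'$ elements and meets every class of the projected lattice modulo $M'$. So it is a digit set, and the fibres of $D$ over its points are translates of digit sets for $M|_H$ in the lattice $\Lambda$. Denote by $D^e$ the fibre over $e\in D'$. For a word $w=w_1\dots w_k$ over $D'$, put $D^w=M^{k-1}D^{w_1}+\dots+D^{w_k}$. This is a translate of a digit set for $M^k|_H$. Let $G^w\subset H$ be the attractor generated by that digit set.

For a sequence $\xi\in(D')^{\n}$, let $\mu_\xi$ be the distribution of $\sum M^{-k}d_k$, where the $d_k$ are independent and uniformly distributed in $D^{\xi_k}$. Let $G_\xi$ be its support, and let $\sigma$ be the shift of sequences. The measure $\mu_\xi$ is weakly continuous in $\xi$. For the periodic sequence $www\dots$ it is the normalised Lebesgue measure on a translate of $G^w$. For almost every $\xi$, the set $G_\xi$ is the section of $G$ over the point $\sum(M')^{-k}\xi_k$. By uniqueness of disintegration, for almost every $\xi$ the $(n-j)$-dimensional Lebesgue measure on $G_\xi$ is $\kappa\mu_\xi$, with some $\kappa>0$.

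By Lemma~\ref{l4}c and (F1), for a set of $\xi$ of positive measure, $G_\xi$ has locally finite nonzero perimeter in the corresponding section of $U$. Fix $\xi$ that has all these properties and has a dense orbit under every power of $\sigma$. By (F2), there is $y\in G_\xi\cap U$ such that $t(G_\xi-y)$ converges to a half-space $\{\nu\ge0\}$ of $H$. By Lemma~\ref{l4}a, the functional $\nu$ vanishes on $E$.

\smallskip
{\em The blow-up.} Fix a word $w$ and let $k\to\infty$ along a sequence for which $\sigma^k\xi\to www\dots$. Identify $H$ with $(H/E)\oplus E$ and put $O_k=(r\bar M^{-1})^k\oplus I$. By Lemma~\ref{l4}b, we may assume that $O_k$ converges to an invertible operator $O$. On $H/E$ it commutes with $\bar M$. By Lemma~\ref{l4}a, on every bounded set, $M^k(G_\xi-y)$ coincides with $O_k^{-1}r^k(G_\xi-y)$ for large $k$. Hence
$$
M^k(G_\xi-y)\ \to\ \{\nu\circ O\ge0\}\qquad\mbox{in }L_{1,\rm loc}(H).
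$$
On the other hand, write $M^ky=b_k+y_k$, where $b_k\in D^{\xi_1\dots\xi_k}$ and $y_k\in G$. The Lebesgue measure on $M^k(G_\xi-y)$ is equal to
$$
\kappa\sum_{b\in S_k}\mu_{\sigma^k\xi}(\,\cdot+y_k-b),\qquad S_k=D^{\xi_1\dots\xi_k}-b_k\ \subset\ \Lambda .
$$
Along a subsequence, the points $y_k$ converge and the sets $S_k$ stabilise on bounded sets. The sum is uniformly locally finite, so we may pass to the weak limit. It shows that $\nu\circ O$ is flat for $G^w$.

By Lemma~\ref{l3}a, $\nu\circ O$ is an eigenfunctional of a power of $\bar M$ with a positive eigenvalue. Hence so is $\nu$. Pass to this power, grouping the letters of $\xi$ into blocks; this does not change $G_\xi$, $y$, and $\nu$. Now $\nu\circ M=r\nu$ on $H$, where $r$ refers to the new matrix. So $\nu\circ O_k=\nu$, and the same blow-up shows that $\nu$ itself is flat for $G^w$, for every word $w$.

\smallskip
{\em The new coordinate.} Extend $\nu$ linearly to $\re^n$. By Lemma~\ref{l3}b, the number $r$ is an integer, the subspace $H\cap\ker\nu$ is rational, and $\nu(D^w)$ is a progression with $r^k$ terms for every word $w$ of length $k$. Let $t_e>0$ be the difference of the progression $\nu(D^e)$, $e\in D'$. Suppose $t_{e'}\le t_e$. The progression $\nu(D^{ee'})$ is a translate of
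$$
rt_e\{0,\dots,r-1\}+t_{e'}\{0,\dots,r-1\}.
$$
Its difference is therefore $t_{e'}$, and comparing lengths gives $(r-1)(rt_e+t_{e'})=(r^2-1)t_{e'}$. So $t_e=t_{e'}$. Thus all the differences have a common value $t$, and we put $x_{j+1}=\nu/t$, $a_{j+1}=r$. The projection of $(M,D)$ to $\re^{j+1}$ is twisted, because $r\ge a_j$. The remaining eigenvalues have moduli at least $r$. This completes the induction. \eop

\noindent{\tt Proof of Corollary~\ref{c1}.} Part a) is immediate. In b), the step $j=0$ of the above proof gives a flat functional $\nu$ for $G$ with a rational kernel. By irreducibility, the flat functionals $\nu\circ M^{-k}$, $0\le k<n$, are independent, and Lemma~\ref{l3}c applies. Finally, every nonconstant monic integer factor of the characteristic polynomial has a free term of modulus at least two. So for prime $m$ this polynomial is irreducible. \eop

\head{5. Attractors of finite surface area}

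The supremum in the definition of $\bs$ need not be attained. We now find out when the exponent one is attained.

\begin{theorem}\label{t4}
For an attractor $G$, the following are equivalent:

{\bf a)} $|G_\ve\setminus G|=O(\ve)$;

{\bf b)} $G$ has finite perimeter, i.e., $\chi$ is a BV function;

{\bf c)} for some $p$ and in some basis, the pair $(M^p,D_p)$ is twisted, $M^p$ is diagonal, and each $c_j$ depends only on those $i_l$ for which $a_l<a_j$.
\end{theorem}

If all the $a_j$ are equal, then the functions $c_j$ in c) are constant. So we obtain a valid form of Conjecture~2 for isotropic matrices.

\begin{cor}\label{c2}
If all eigenvalues of $M$ have the same modulus and $G$ has finite perimeter, then $G$ is a parallelepiped.
\end{cor}

\noindent{\tt Proof of Theorem~\ref{t4}.} By (F1), b) means that $\omega(\ve)=O(\ve)$. So a) and b) are equivalent by Theorem~\ref{t1}. If b) holds, then $G$ is a twisted box by Theorem~\ref{t3}. It remains to show that a twisted pair $(M,D)$ generates a set of finite perimeter if and only if a lower triangular unipotent change of variables brings it to the form c). Such changes preserve twisted pairs. We use induction in $n$, the case $n=1$ being trivial, and keep the notation of Proposition~\ref{p1}. Put $a=a_n$.

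Let the pair have the form c). Denote by a tilde the projection to the coordinates with $a_l<a$. The function $f=\sum a^{-k}c_n(\xi_k)$ depends only on $\tilde x$ (it is constant if there are no such coordinates). Hence $\psi(h)\le|h_n|+\tilde\psi(\tilde h)$, where $\tilde\psi(u)$ is the integral of $|\Delta_uf|$ over $\tilde G\cap(\tilde G-u)$. As in~(\ref{rec}), the inductive assumption gives $\tilde\psi(u)\le a^{-1}\tilde\psi(\tilde Mu)+C\|u\|$ for $\|u\|\le1$. Since $\|\tilde M\|<a$, iteration yields $\tilde\psi(u)\le C\|u\|$. Thus $\omega(\ve)=O(\ve)$.

Conversely, let $\chi$ be BV. Then so are $\chi_{G'}=\int\chi\,dx_n$ and $f\chi_{G'}=\int(x_n-\frac12)\chi\,dx_n$. So we may assume that $(M',D')$ has the form c). Write $(Mx)_n=\ell x'+ax_n$, where $\ell$ is a row vector. By (F3), we can differentiate~(\ref{feq}):
$$
\ell+a\nabla f(x')=\nabla f(y')M'\qquad\mbox{a.e. on }G' .
$$
The map $x'\mapsto y'$ preserves the Lebesgue measure on $G'$. Therefore $v=\int_{G'}\nabla f$ satisfies $\ell+av=vM'$. Replacing $x_n$ by $x_n-vx'$, we make $M$ diagonal. Now $f=\sum a^{-k}c_n(\xi_k)$.

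Take $l<n$ with $a_l=a$. Write an element of $D'$ as $(\theta,i)$, where $i=i_l$ and $\theta$ collects the other indices. None of $c_1,\dots,c_{n-1}$ depends on $i_l$. So a line parallel to the $x_l$-axis corresponds to a fixed sequence $\Theta=(\theta_1,\theta_2,\dots)$. On this line, up to a shift of the argument, $f$ is the function
$$
\sum_k a^{-k}t_k\ \mapsto\ \sum_k a^{-k}c_n(\theta_k,t_k),\qquad t_k\in\{0,\dots,a-1\}.
$$
By (F1), it has bounded variation on $[0,1]$ for almost every $\Theta$. Let $1\le i<a$. There are $a^{k-1}$ points whose $k$th digit is $i$ and is followed by zeros. At each of them the function has the jump $a^{-k}\delta_i(\sigma^{k-1}\Theta)$, where
$$
\delta_i(\Theta)=c_n(\theta_1,i)-c_n(\theta_1,i-1)-\sum_{s\ge1}a^{-s}\bigl(c_n(\theta_{s+1},a-1)-c_n(\theta_{s+1},0)\bigr).
$$
Hence $\sum_k|\delta_i(\sigma^k\Theta)|<\infty$ for almost every $\Theta$. But $\delta_i$ is continuous, and almost every orbit visits each open set infinitely often. So $\delta_i\equiv0$. The series in $\delta_i$ depends neither on $\theta_1$ nor on $i$. Consequently, $c_n(\theta,i)-c_n(\theta,i-1)$ is a constant $\tau_l$.

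Finally, replace $x_n$ by $x_n-\sum\tau_lx_l$, the sum being over all $l<n$ with $a_l=a$. The matrix stays diagonal, and $c_n$ no longer depends on these indices $i_l$. \eop

\head{6. Examples}

In each example, $G$ is a planar tile whose section over almost every $x\in[0,1]$ is a segment $[f(x),f(x)+1]$.

\begin{ex}{\em
{\em A tile of finite surface area.} Let $M={\rm diag}(2,3)$ and
$$
D=\{(0,0),(0,1),(0,2),(1,1),(1,2),(1,3)\}.
$$
This pair satisfies condition c) of Theorem~\ref{t4}, so $|G_\ve\setminus G|=O(\ve)$. Here $f(\sum2^{-k}t_k)=\sum3^{-k}t_k$. This function jumps by $\frac16$ at $x=\frac12$, so $G$ is not a parallelogram. Thus Conjecture~2 fails even for tiles of finite surface area.}
\end{ex}

\begin{ex}{\em
{\em An isotropic tile with four digits.} Let $M={\rm diag}(2,-2)$ and $D=\{(0,0),(0,1),(1,1),(1,2)\}$. The pair $(M^2,D_2)$ is twisted, so $\bs=1$. The function $f(\sum2^{-k}t_k)=-\frac23+\sum(-2)^{-k}t_k$ jumps at $x=\frac12$, and again $G$ is not a parallelogram. By Corollary~\ref{c2}, its perimeter is infinite. By Corollary~\ref{c1}, no counterexample to Conjecture~2, in any dimension, has fewer digits.}
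\end{ex}

\begin{ex}{\em
{\em The order of the eigenvalues matters.} Let $M={\rm diag}(3,2)$ and $D=\{(0,0),(0,1),(1,1),(1,2),(2,0),(2,1)\}$. This pair would be twisted but for the inequality $a_1>a_2$. The value $f(\sum3^{-k}t_k)$ is the sum of $2^{-k}$ over all $k$ with $t_k=1$. The shift by $3^{-k}$ changes $f$ by $2^{-k}$ on the set where $t_k=0$, so $\omega(3^{-k})\ge c\,2^{-k}$. Inequality~(\ref{rec}) remains valid with $\beta=1$, and $k$ iterations of it give $\omega(3^{-k})\le C\,2^{-k}$. By Theorem~\ref{t1}, $|G_\ve\setminus G|\asymp\ve^{\log_32}$, and the surface dimension is $2-\log_32=1.3690\ldots$}
\end{ex}

\begin{thebibliography}{99}
\small
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, {\em Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{Bo} M.~Bownik, {\em Anisotropic Hardy spaces and wavelets}, Mem. Amer. Math. Soc. 164 (2003).
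\bibitem{CP} M.~Charina, V.Yu.~Protasov, {\em Regularity of anisotropic refinable functions}, Appl. Comput. Harmon. Anal. 47 (2019); arXiv:1702.00269.
\bibitem{DLN} G.~Deng, C.~Liu, S.-M.~Ngai, {\em Topological properties of a class of higher-dimensional self-affine tiles}, Canad. Math. Bull. 62 (2019).
\bibitem{DL} Q.-R.~Deng, K.-S.~Lau, {\em Connectedness of a class of planar self-affine tiles}, J. Math. Anal. Appl. 380 (2011), 493--500.
\bibitem{DKV} P.~Duvall, J.~Keesling, A.~Vince, {\em The Hausdorff dimension of the boundary of a self-similar tile}, J. London Math. Soc. 61 (2000).
\bibitem{FM} N.P.~Frank, J.~Maz\'a\v{c}, M.~Mei, P.~Staynova, K.~Yang, {\em The Cantorval structure of digit tiles}, arXiv:2612.11349.
\bibitem{GH} K.~Gr\"ochenig, A.~Haas, {\em Self-similar lattice tilings}, J. Fourier Anal. Appl. 1 (1994).
\bibitem{K} R.~Kenyon, {\em Self-replicating tilings}, Contemp. Math. 135 (1992).
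\bibitem{LW} J.C.~Lagarias, Y.~Wang, {\em Self-affine tiles in $\re^n$}, Adv. Math. 121 (1996).
\bibitem{LLS} W.~Lawton, S.L.~Lee, Z.~Shen, {\em Characterization of compactly supported refinable splines}, Adv. Comput. Math. 3 (1995).
\bibitem{P} V.Yu.~Protasov, {\em Surface dimension, tiles, and synchronising automata}, arXiv:2109.12285.
\bibitem{PZ1} V.Yu.~Protasov, T.~Zaitseva, {\em Tiling of polyhedral sets}, arXiv:2107.00518.
\bibitem{PZ2} V.Yu.~Protasov, T.~Zaitseva, {\em Anisotropic refinable functions and the tile B-splines}, arXiv:2312.11182.
\bibitem{ST} K.~Scheicher, J.M.~Thuswaldner, {\em Canonical number systems, counting automata and fractals}, Math. Proc. Cambridge Philos. Soc. 133 (2002).
\bibitem{SW} R.S.~Strichartz, Y.~Wang, {\em Geometry of self-affine tiles I}, Indiana Univ. Math. J. 48 (1999).
\bibitem{V} J.J.P.~Veerman, {\em Hausdorff dimension of boundaries of self-affine tiles in $\re^n$}, arXiv:math/9701215.
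\bibitem{YZ} Y.~Yang, Y.~Zhang, {\em Tilings of convex polyhedral cones and topological properties of self-affine tiles}, arXiv:2005.07432.
\end{thebibliography}

\end{document}
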